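\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand\A{\mathrm{A}} \newcommand\Alt{\mathrm{Alt}} \newcommand\Aut{\mathrm{Aut}}
\newcommand\AGL{\mathrm{AGL}} \newcommand\GL{\mathrm{GL}}
\newcommand\C{\mathrm{C}} \newcommand\D{\mathrm{D}} \newcommand\Sy{\mathrm{S}}
\newcommand\Sym{\mathrm{Sym}} \newcommand\Cay{\mathrm{Cay}} \newcommand\Cos{\mathsf{Cos}}
\newcommand\calC{\mathcal{C}} \newcommand\calD{\mathcal{D}} \newcommand\FF{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Half-arc-transitive graphs from a shift register]{Tetravalent half-arc-transitive graphs from a shift register}
\author{Claude}
\date{Autonomous unpublished manuscript}

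\begin{abstract}
Xia proved that for each $m\geqslant1$ some tetravalent half-arc-transitive Cayley graph on $\A_{2^{m+6}-1}$ has automorphism group $\A_{2^{m+6}}$ and vertex stabilizer $\D_8^2\times\C_2^m$, and established several further properties of these graphs. We give a short proof of the whole of this theorem. Our graphs come from a binary shift register with a single quadratic term, given by one formula for all $m$. The proof uses neither the classification of finite simple groups nor a computer, and all its calculations are included.

\textit{Key words:} half-arc-transitive; vertex stabilizer; Cayley graph; alternating group

\textit{MSC2020:} 20B25, 05C25
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, and permutations act on the right. A group of automorphisms of a graph $\Gamma$ is \emph{half-arc-transitive} if it has one orbit on vertices, one on edges and two on \emph{arcs}, that is, on ordered pairs of adjacent vertices. When $\Aut(\Gamma)$ is such a group, $\Gamma$ is itself called half-arc-transitive. Tutte~\cite{Tutte} observed that the valency is then even, and Bouwer~\cite{Bouwer} gave examples of every even valency from $4$ onwards.

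In valency $4$, nonabelian vertex stabilizers were slow to appear. Conder and Maru\v{s}i\v{c}~\cite{CM} realized $\D_8$, the dihedral group of order $8$, and Spiga~\cite{Spiga} later realized $\D_8^2$ and a group of order $2^7$. In between, Conder, Poto\v{c}nik and \v{S}parl~\cite{CPS} realized $\D_8\times\C_2$ and raised the following question.

\begin{question}
Is every $2^s\geqslant8$ the order of a nonabelian vertex stabilizer of some connected tetravalent half-arc-transitive graph?
\end{question}

The answer is yes, and the first infinite family of examples is due to Xia~\cite{Xia}. The possible stabilizers have since been studied by Spiga and Xia~\cite{SX} and by Xia, Zhang and Zhou~\cite{XZZ}, and completely determined by Zhou~\cite{Zhou}. These later results are obtained by passing to covers whose automorphism groups have a nontrivial normal $p$-subgroup. They do not recover the theorem of~\cite{Xia}, in which the automorphism group is simple. To state that theorem we need some terminology.

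For an inverse-closed subset $S\not\ni1$ of a group $T$, the \emph{Cayley graph} $\Cay(T,S)$ has vertex set $T$ and edges $\{g,sg\}$ with $g\in T$ and $s\in S$. It is \emph{normal} if the right multiplications by $T$ form a normal subgroup of its automorphism group, and \emph{nonnormal} if they do not. We write $\Aut(T,S)$ for the group of automorphisms of $T$ that preserve $S$.

The two arc orbits of a tetravalent half-arc-transitive graph $\Gamma$ form digraphs $\calD_1(\Gamma)$ and $\calD_2(\Gamma)$, each the reverse of the other. A cycle is \emph{alternating} if each of its vertices is the head of both, or the tail of both, of its edges on the cycle. Following Maru\v{s}i\v{c}~\cite{Marusic}, we call half the common length of these cycles the \emph{radius}, and say that $\Gamma$ is \emph{loosely attached} if two alternating cycles that meet have just one vertex in common. A digraph is \emph{$s$-arc-transitive} if its automorphism group is transitive on its \emph{$s$-arcs}, the directed walks of length $s$. It is \emph{self-reverse} if it is isomorphic to its reverse.

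Our purpose is to give a simpler proof of the following result, which is \cite[Theorem~1.2]{Xia}.

\begin{theorem}\label{thm:main}
Let $m\geqslant1$. There is a connected tetravalent graph $\Gamma_m$ such that:
\begin{enumerate}[{\rm (a)}]
\item $\Gamma_m$ is isomorphic to a nonnormal Cayley graph $\Cay(\A_{2^{m+6}-1},S)$ for which $\Aut(\A_{2^{m+6}-1},S)$ is trivial;
\item $\Gamma_m$ is half-arc-transitive, has radius $6$ and is loosely attached;
\item the full automorphism group of $\Gamma_m$ is isomorphic to $\A_{2^{m+6}}$;
\item the stabilizer of a vertex in $\Aut(\Gamma_m)$ is isomorphic to $\D_8^2\times\C_2^m$;
\item each of $\calD_1(\Gamma_m)$ and $\calD_2(\Gamma_m)$ is $(m+6)$-arc-transitive, and neither is self-reverse.
\end{enumerate}
\end{theorem}

We define $\Gamma_m$ in Section~\ref{sec:con} and complete the proof at the end of Section~\ref{sec:hat}. The graphs are defined differently from those in~\cite{Xia}, and no result of that paper is used. Besides textbook facts, we quote only two classical theorems on vertex stabilizers (Theorems~\ref{thm:G} and~\ref{thm:MN}). Neither depends on the classification of finite simple groups.

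\section{More background}

The proof in~\cite{Xia} follows a strategy of Spiga~\cite{Spiga}. One takes a regular permutation group $H$ and a permutation $t$ that conjugates one subgroup of index $2$ in $H$ to another, and forms a coset graph. One must then show that $\langle H,t\rangle$ is the alternating group, and that the graph has no further automorphisms. We keep this outline, but treat both steps differently.

\subsection{Generating the alternating group}

In~\cite{Xia} this step rests on a series of computational lemmas, with cases according to the parity of $m$, and on the classification of primitive groups containing an element with many fixed points. The approach of~\cite{XZZ} uses the O'Nan--Scott theorem and the classification of finite simple groups.

Our permutation $t$ is of the general kind considered in~\cite{Spiga,XZZ}. Binary coordinates are also used in~\cite{XZZ}, and a twist like the term $x_1+x_6$ in~\eqref{eq:t} below occurs in~\cite[Section~3.2]{SX}. What we add is a choice of $t$ in which six coordinates carry all the structure, while the other $m$ form a loop. This lets us exhibit controlled bit flips in $\langle H,t\rangle$ directly. That such flips generate alternating groups goes back to Coppersmith and Grossman~\cite{CG}, and the use of commutators to intersect controlling conditions is familiar from Barrington's theorem~\cite{Barrington}. We prove what we need in Section~\ref{sec:conn}.

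\subsection{Excluding further automorphisms}

In~\cite{Xia} this step uses the structure of automorphism groups of Cayley graphs on simple groups, the classification of subgroups of prime power index in simple groups, bounds on representation degrees, and fixed point counts depending on $m$ modulo $4$. (For overgroups of half-arc-transitive groups in general, see~\cite{LXZ}.) We retain from that argument one ingredient, due to Gardiner~\cite{Gardiner}; see also~\cite[Lemma~2.3]{FLX}.

\begin{theorem}\label{thm:G}
Let $X$ be a vertex-transitive group of automorphisms of a connected tetravalent graph. If the stabilizer $X_\alpha$ is $2$-transitive on the neighbors of the vertex $\alpha$, then $|X_\alpha|$ divides $2^43^6$.
\end{theorem}

The other general results are replaced by the next fact. It is part of the description of stabilizers by Maru\v{s}i\v{c} and Nedela~\cite[Theorems~1.1 and~5.5]{MN}, which builds on work of Glauberman; see also~\cite{PV} and~\cite[Lemma~2.1]{XZZ}.

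\begin{theorem}\label{thm:MN}
Let $Y$ be a half-arc-transitive group of automorphisms of a connected tetravalent graph. Then each vertex stabilizer $Y_\alpha$ is a $2$-group whose derived subgroup $Y_\alpha'$ lies in its center.
\end{theorem}

The point is that a simple half-arc-transitive subgroup with a \emph{nonabelian} stabilizer $H$ is generated by the conjugates of $H'$, and $H'$ is central in $Y_\alpha$. Such a subgroup is therefore normal in $Y$ (see Lemma~\ref{lem:normal}).

\section{Construction of $\Gamma_m$}\label{sec:con}

Fix $m\geqslant1$ and put $n=m+6$. Let $V=\FF_2^n$, with standard basis $e_1,\dots,e_n$ and coordinate functions $x_1,\dots,x_n$. The table collects the main notation.

\medskip
\begin{center}
\begin{tabular}{ll}
\hline
$G$, $T$: & $\Alt(V)$ and its stabilizer of the vector $0$\\
$\gamma_i(f)$: & the permutation that adds $f$ to the $i$th coordinate\\
$H$, $B$, $C$: & $\langle a_1,\dots,a_n\rangle$, $\langle a_i\mid i\neq6\rangle$ and $\langle a_i\mid i\neq1\rangle$\\
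$t$: & the shift register~\eqref{eq:t}\\
$r$, $u$: & the linear map~\eqref{eq:r} and the product $tr$\\
\hline
\end{tabular}
\end{center}
\medskip

For a function $f\colon V\to\FF_2$ that does not depend on $x_i$, let $\gamma_i(f)$ be the permutation $v\mapsto v+f(v)e_i$ of $V$. Thus $\gamma_i(f_1)\gamma_i(f_2)=\gamma_i(f_1+f_2)$. For $g\in\Sym(V)$, define $f^g$ by $f^g(v^g)=f(v)$. Directly from these definitions,
\begin{equation}\label{eq:conj}
\text{if $(v+e_i)^g=v^g+e_j$ for all $v\in V$, then $\gamma_i(f)^g=\gamma_j(f^g)$.}
\end{equation}
Put
\[
a_1=\gamma_1(1)\gamma_3(x_5),\qquad a_2=\gamma_2(1)\gamma_4(x_6),\qquad a_i=\gamma_i(1)\quad(3\leqslant i\leqslant n),
\]
and define $H$, $B$ and $C$ as in the table.

\begin{lemma}\label{lem:H}
The group $H$ is regular on $V$ and isomorphic to $\D_8^2\times\C_2^m$. The subgroups $B$ and $C$ have index $2$ in $H$, and
\[
B'=\langle a_3\rangle,\quad C'=\langle a_4\rangle,\quad 0^B=\{v\mid x_6(v)=0\},\quad 0^C=\{v\mid x_1(v)=0\}.
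\]
\end{lemma}

\begin{proof}
The involutions $a_1$ and $a_5$ involve only the coordinates $1,3,5$, and $(a_1a_5)^2=a_3$. So they generate a copy of $\D_8$, which is transitive, and hence regular, on the eight values of these coordinates. The same holds for $a_2$ and $a_6$ on the coordinates $2,4,6$, with $(a_2a_6)^2=a_4$. Therefore $H=\langle a_1,a_5\rangle\times\langle a_2,a_6\rangle\times\langle a_7,\dots,a_n\rangle$ is regular and has the stated structure. We obtain $B$ on replacing the second factor by the four-group $\langle a_2,a_4\rangle$, and $C$ on replacing the first by $\langle a_3,a_5\rangle$. The remaining claims follow.
\end{proof}

Define $t\in\Sym(V)$ by the following mutually inverse formulas for $v=(x_1,\dots,x_n)$:
\begin{align}
v^t&=(x_6,\ x_1+x_6,\ x_2,\ x_3,\ x_4+x_n+x_2x_6,\ x_5,\ x_6+x_n,\ x_7,\dots,x_{n-1}),\label{eq:t}\\
v^{t^{-1}}&=(x_1+x_2,\ x_3,\ x_4,\ x_1+x_5+x_7+x_1x_3,\ x_6,\ x_1,\ x_8,\dots,x_n,\ x_1+x_7).\label{eq:tinv}
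\end{align}
The lists $x_7,\dots,x_{n-1}$ and $x_8,\dots,x_n$ are empty when $n=7$. Note that the function $x_i^t$ is the $i$th entry of~\eqref{eq:tinv}. Next let
\begin{equation}\label{eq:r}
r=\gamma_5(x_3)\gamma_3(x_5)\gamma_4(x_6)\qquad\text{and}\qquad u=tr.
\end{equation}
The linear map $r$ replaces $(x_3,x_4,x_5)$ by $(x_5,x_4+x_6,x_3+x_5)$ and changes no other coordinate. It acts on $\{e_3,e_5,e_3+e_5\}$ as a $3$-cycle, in this order, it interchanges $e_6$ and $e_4+e_6$, and it fixes the other $e_i$. Hence $r$ has order $6$ and $r^3=\gamma_4(x_6)$.

\begin{lemma}\label{lem:t}
We have $u=a_6ta_1a_2a_7$, $H\cap H^t=C$ and $H\cap H^{t^{-1}}=B$.
\end{lemma}

\begin{proof}
From~\eqref{eq:t} we read off
\begin{equation}\label{eq:diff}
(v+e_i)^t=v^t+
\begin{cases}
e_{i+1}&\text{if $i\notin\{2,6,n\}$,}\\
e_3+x_6(v)e_5&\text{if $i=2$,}\\
e_1+e_2+e_7+x_2(v)e_5&\text{if $i=6$,}\\
e_5+e_7&\text{if $i=n$.}
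\end{cases}
\end{equation}
In particular $(v^{a_1})^t=v^t+e_2+x_5(v)e_4=(v^t)^{a_2}$ and $(v^{a_2})^t=v^t+e_3$. Thus $a_i^t=a_{i+1}$ for all $i\notin\{6,n\}$, and $a_n^t=a_5a_7$. It follows that $B^t=C$.

Since $x_2(v)=x_3(v^t)$, the case $i=6$ gives $a_6^t=\gamma_1(1)\gamma_2(1)\gamma_7(1)\gamma_5(x_3)$. Hence $a_6^ta_1a_2a_7=r$, which is the formula for $u$. As $r\neq1$ fixes $0$ and $H$ is regular, we have $r\notin H$, and so $a_6^t\notin H$. Therefore $H\cap H^t=C$. Conjugating by $t^{-1}$ gives the last equality.
\end{proof}

The permutation $\gamma_i(f)$ is a product of $|f^{-1}(1)|/2$ transpositions, so it is even whenever $f$ is independent of a second coordinate. Now $t$ is $\gamma_4(x_2x_6)$ followed by an element of $\GL_n(2)$, and $\GL_n(2)$ is generated by the transvections $\gamma_i(x_j)$. Consequently $H$ and $t$ lie in $G=\Alt(V)$.

\begin{construction}
Let $\Gamma_m=\Cos(G,H,H\{t,t^{-1}\}H)$. Its vertices are the right cosets of $H$ in $G$, and $Hg_1$ is adjacent to $Hg_2$ when $g_2g_1^{-1}\in H\{t,t^{-1}\}H$.
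\end{construction}

The simple group $G$ acts faithfully on $\Gamma_m$ by right multiplication, and we regard it as a subgroup of $\Aut(\Gamma_m)$. It is transitive on vertices and on edges, and the vertex $\alpha=H$ has stabilizer $H$.

\section{Connectivity of $\Gamma_m$}\label{sec:conn}

Let $M=\langle H,t\rangle$. The graph $\Gamma_m$ is connected precisely when $M=G$, which we now prove. Write $V=W\oplus U$, where $W=\langle e_3,e_4,e_5\rangle$ and $U$ is spanned by the other $e_j$. We let $\Sym(W)$ act on $V$ by changing only the $W$-component.

\begin{lemma}\label{lem:gates}
The group $M$ contains all translations of $V$, the group $\Sym(W)$, and $\gamma_4(x_j)$ for every $j\notin\{3,4,5\}$.
\end{lemma}

\begin{proof}
Let $F_i$ be the vector space of functions $f$, independent of $x_i$, such that $\gamma_i(f)\in M$. By~\eqref{eq:conj} and~\eqref{eq:diff},
\[
F_3^t=F_4\qquad\text{and}\qquad F_4^t=F_5.
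\]
Lemma~\ref{lem:t} shows that $r=t^{-1}u\in M$. Taking the cube of $r$ gives $x_6\in F_4$, and then $x_5\in F_3$ because $x_5^t=x_6$. Now~\eqref{eq:r} gives $x_3\in F_5$, and the definitions of $a_1$ and $a_2$ give $\gamma_1(1),\gamma_2(1)\in M$. So $M$ contains all translations.

The element $\pi=\gamma_3(x_5)\gamma_5(x_3)\gamma_3(x_5)$ of $M$ interchanges the coordinates $3$ and $5$. Hence it interchanges $F_3$ and $F_5$ and preserves $F_4$. Applying $t$ and $\pi$, we find
\[
x_6\in F_4\ \overset{t}{\Longrightarrow}\ x_1\in F_5\ \overset{\pi}{\Longrightarrow}\ x_1\in F_3\ \overset{t}{\Longrightarrow}\ x_1+x_2\in F_4\ \overset{t}{\Longrightarrow}\ x_1+x_2+x_3\in F_5.
\]
As $x_1,x_3\in F_5$, we may continue with
\[
x_2\in F_5\ \overset{\pi}{\Longrightarrow}\ x_2\in F_3\ \overset{t}{\Longrightarrow}\ x_3\in F_4\ \overset{t}{\Longrightarrow}\ x_4\in F_5.
\]
Applying $\pi$ to the last two statements gives $x_5\in F_4$ and $x_4\in F_3$. So $M$ contains all six transvections $\gamma_i(x_j)$ with distinct $i,j\in\{3,4,5\}$, and therefore contains $\AGL(W)$. In particular we may permute the coordinates $3,4,5$ at will, whence $x_1,x_2\in F_4$.

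Next, $x_4\in F_3$ gives $x_4^t=x_1+x_5+x_7+x_1x_3\in F_4$, so that $f=x_7+x_1x_3\in F_4$. The linear map $r$ fixes $e_4$ and hence preserves $F_4$. It fixes the functions $x_1$ and $x_7$, and permutes $x_3$, $x_5$ and $x_3+x_5$ cyclically. Thus $f+f^r+f^{r^2}=x_7$, and both $x_7$ and $x_1x_3$ lie in $F_4$.

Finally, let $\theta\in M$ be $t$ followed by the coordinate permutation $e_5\mapsto e_4\mapsto e_3\mapsto e_5$. Then $\theta$ preserves $F_4$, and
\[
x_1^\theta=x_1+x_2,\qquad x_2^\theta=x_5,\qquad x_3^\theta=x_3,\qquad x_j^\theta=x_{j+1}\quad(7\leqslant j<n).
\]
So $F_4$ contains $x_7,\dots,x_n$, as well as $x_1$, $x_2$ and $x_6$. It also contains $(x_1x_3)^\theta+x_1x_3=x_2x_3$, and hence $(x_2x_3)^\theta=x_3x_5$. On $W$, the permutation $\gamma_4(x_3x_5)$ is a transposition. Since $\AGL(W)$ is $2$-transitive, we conclude that $\Sym(W)\leqslant M$.
\end{proof}

\begin{proposition}\label{prop:conn}
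We have $M=G$, so $\Gamma_m$ is connected.
\end{proposition}

\begin{proof}
For $g\in\Sym(W)$ and $I\subseteq U$, let $g_I$ be the permutation of $V$ that acts as $g$ on the vectors with $U$-component in $I$ and fixes all other vectors. Let $N_I=\{g\in\Sym(W)\mid g_I\in M\}$. By Lemma~\ref{lem:gates}, $N_I$ is a normal subgroup of $\Sym(W)\cong\Sy_8$. If $I$ is a coordinate hyperplane $x_j=0$ of $U$, then $\gamma_4(1+x_j)\in M$ shows that $N_I\neq1$, and so $N_I\geqslant\Alt(W)$. Since
\[
[g_I,h_J]=[g,h]_{I\cap J}
\]
and $\Alt(W)$ is perfect, the sets $I$ with $N_I\geqslant\Alt(W)$ are closed under intersection. Hence $\{0\}$ is one of them. In other words, $M$ contains every even permutation of $V$ supported on $W$.

Choose $\Delta\supseteq W$ maximal such that $M$ contains every even permutation supported on $\Delta$. The alternating groups on two intersecting sets of size at least $3$ generate the alternating group on their union. So $\Delta^g=\Delta$ whenever $g\in M$ and $\Delta^g$ meets $\Delta$. As $0\in\Delta$, this applies to $t$ and to the translation by any element of $\Delta$. Thus $\Delta$ is a $t$-invariant subspace containing $e_3$. But $t$ maps
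\[
e_1\mapsto e_2\mapsto\dots\mapsto e_6\mapsto e_1+e_2+e_7\qquad\text{and}\qquad e_7\mapsto\dots\mapsto e_n.
\]
Therefore $\Delta=V$, and $M=G$.
\end{proof}

\section{$\Gamma_m$ as a Cayley graph}\label{sec:cay}

Let $T\cong\A_{2^n-1}$ be the stabilizer of $0$ in $G$, and let $S=\{t,u,t^{-1},u^{-1}\}\subseteq T$. Since $H$ is regular on $V$, each right coset of $H$ in $G$ contains exactly one element of $T$.

\begin{proposition}\label{prop:cay}
We have $T\cap H\{t,t^{-1}\}H=S$, and $g\mapsto Hg$ is an isomorphism from $\Cay(T,S)$ to $\Gamma_m$. This Cayley graph is tetravalent and nonnormal, and $T=\langle t,u\rangle$. The group $G$ is half-arc-transitive, and one of its arc orbits corresponds to the digraph $\calD$ with arcs $(g,tg)$ and $(g,ug)$ for $g\in T$.
\end{proposition}

\begin{proof}
The elements $t$, $u$, $t^{-1}$ and $u^{-1}$ are distinct, because they send $e_5$ to $e_6$, $e_4+e_6$, $e_4$ and $e_2$, respectively. By Lemma~\ref{lem:t}, each of $HtH$ and $Ht^{-1}H$ consists of two right cosets of $H$, and $u\in HtH$. Hence
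\[
HtH=Ht\cup Hu\qquad\text{and}\qquad Ht^{-1}H=Ht^{-1}\cup Hu^{-1},
\]
and these double cosets are different. This gives the first sentence, the valency and the description of the arc orbits. Proposition~\ref{prop:conn} now yields $T=\langle t,u\rangle$. The Cayley graph is nonnormal because $T$ is not normal in $G$.
\end{proof}

\begin{proposition}\label{prop:rigid}
If $\sigma\in\Sym(V)$ normalizes both $H$ and the set $H\{t,t^{-1}\}H$, then $\sigma\in H$.
\end{proposition}

\begin{proof}
After multiplying $\sigma$ by an element of $H$, we may assume that it fixes $0$, and we must show that $\sigma=1$. Now $\sigma$ normalizes $T$, so $S^\sigma=S$. For $s\in S$ put $K_s=H\cap H^{s^{-1}}$, so that $K_s^\sigma=K_{s^\sigma}$. As $u\in HtH$ and $B$ and $C$ are normal in $H$, Lemma~\ref{lem:t} gives
\[
K_t=K_u=B\qquad\text{and}\qquad K_{t^{-1}}=K_{u^{-1}}=C.
\]
With $p=e_1+e_2+e_7$, formulas~\eqref{eq:t}--\eqref{eq:r} give the following trajectories.
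\[
\begin{array}{c|ccccc}
s&v&v^s&v^{s^2}&v^{s^3}&v^{s^4}\\\hline
t&e_3&e_4&e_5&e_6&p\\
u&e_3&e_4&e_3+e_5&e_6&p\\
t^{-1}&e_4&e_3&e_2&e_1&e_1+e_4+e_6+e_n\\
u^{-1}&e_4&e_3&e_2+e_4&e_1+e_3&e_1+e_2+e_4+e_6+e_n
\end{array}
\]

\underline{Case 1.} Suppose that $t^\sigma=s\in\{t^{-1},u^{-1}\}$. Then $B^\sigma=C$. By Lemma~\ref{lem:H} we have $a_3^\sigma=a_4$, so $\sigma$ sends $e_3=0^{a_3}$ to $e_4=0^{a_4}$. It therefore sends $p=e_3^{t^4}\in0^B$ to $e_4^{s^4}$, which must lie in $0^C$. But the table shows that $e_4^{s^4}$ has first coordinate $1$, a contradiction.

\underline{Case 2.} Suppose that $t^\sigma=u$. Then $B^\sigma=B$, so $\sigma$ fixes $e_3$ and preserves the hyperplane $x_6=0$. It sends $e_3^{t^6}=p^{t^2}$ to $e_3^{u^6}=p^{u^2}$, and so these two vectors have the same sixth coordinate. On the other hand, $q=p^t$ satisfies $x_3(q)=x_2(p)=1$, whence
\[
x_6(p^{u^2})=x_5(p^u)=x_5(q^r)=x_5(q)+1=x_6(p^{t^2})+1,
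\]
again a contradiction.

Thus $t^\sigma=t$. Then $K_{u^\sigma}=B^\sigma=B$, which forces $u^\sigma=u$. So $\sigma$ fixes $0$ and centralizes $\langle t,u\rangle=\Alt(V\setminus\{0\})$, and hence $\sigma=1$.
\end{proof}

\section{$\Gamma_m$ as a half-arc-transitive graph}\label{sec:hat}

Let $X=\Aut(\Gamma_m)$. We use Proposition~\ref{prop:cay} to view $\calD$ as an orientation of $\Gamma_m$.

\begin{lemma}\label{lem:normal}
The group $G$ is normal in $X$.
\end{lemma}

\begin{proof}
The out-neighbor $Ht$ and the in-neighbor $Ht^{-1}$ of $\alpha$ have stabilizers $C$ and $B$ in $H$. So $a_1$ interchanges the two out-neighbors of $\alpha$ and fixes its in-neighbors, while $a_6$ does the opposite. Thus $H$ induces a group of order $4$ on the neighbors of $\alpha$. Since $2^7$ divides $|X_\alpha|$, Theorem~\ref{thm:G} shows that the group induced by $X_\alpha$ is neither $\A_4$ nor $\Sy_4$. It therefore has order $4$ or $8$, so it normalizes the group induced by $H$ and permutes the two orbits of that group.

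As $G$ is vertex-transitive, it follows that each automorphism of $\Gamma_m$, at each vertex, either preserves the directions of all four edges or reverses all of them. Adjacent vertices share an edge, so by connectivity the same alternative holds at every vertex. Hence $Y=\Aut(\calD)$ has index at most $2$ in $X$.

The group $Y$ contains $G$ and is half-arc-transitive. By Theorem~\ref{thm:MN}, the subgroup $H'\leqslant Y_\alpha'$ is central in $Y_\alpha$. Since $Y=Y_\alpha G$, we obtain
\[
\langle(H')^y\mid y\in Y\rangle=\langle(H')^g\mid g\in G\rangle=G,
\]
where the last equality holds because $H'\neq1$ and $G$ is simple. So $G$ is normal in $Y$, and its index $|Y_\alpha:H|$ is a power of $2$. Every element of odd order in $X$ therefore lies in $G$. These elements generate $G$, so $G$ is normal in $X$.
\end{proof}

\begin{proposition}\label{prop:aut}
We have $\Aut(\Gamma_m)=G$ and $\Aut(T,S)=1$.
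\end{proposition}

\begin{proof}
Let $y\in X_\alpha$. By Lemma~\ref{lem:normal}, $y$ induces an automorphism of $G=\Alt(V)$, and this is conjugation by some $\sigma\in\Sym(V)$. Thus $(\alpha^g)^y=\alpha^{g^\sigma}$ for all $g\in G$. Consequently $\sigma$ normalizes the stabilizer $H$ of $\alpha$, and also the set $H\{t,t^{-1}\}H$ of elements of $G$ that move $\alpha$ to a neighbor. Proposition~\ref{prop:rigid} gives $\sigma\in H$, and so $(\alpha^g)^y=\alpha^{g\sigma}$ for all $g\in G$. Hence $X_\alpha=H$ and $X=G$.

An element of $\Aut(T,S)$ is an automorphism of the graph that fixes $\alpha$ and normalizes $T$, so it belongs to $H$. It fixes $0$, the only fixed point of $T$ in $V$, and is therefore trivial.
\end{proof}

In particular $\Gamma_m$ is half-arc-transitive, and $\calD_1(\Gamma_m)$ and $\calD_2(\Gamma_m)$ are $\calD$ and its reverse.

\begin{proposition}\label{prop:radius}
The graph $\Gamma_m$ has radius $6$ and is loosely attached.
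\end{proposition}

\begin{proof}
We work in $\Cay(T,S)$ and put $R=\langle r\rangle$. The out-neighbors of $r^i$ in $\calD$ are $tr^i$ and $ur^i=tr^{i+1}$. As $r$ has order $6$ and $t\notin R$, the set $R\cup tR$ is the vertex set of an alternating cycle $\calC$ of length $12$. So the radius is $6$.

The vertex $t$ is a head on $\calC$ and a tail on its translate $\calC t$, which has vertex set $Rt\cup tRt$. These are the two alternating cycles through $t$, and by vertex-transitivity it suffices to show that they have no other common vertex. The elements of $R$, $tR$, $Rt$ and $tRt$ send $e_1$ to $e_1$, $e_2$, $e_2$ and $e_3$, respectively. A common vertex thus has the form $tr^j=r^it$. Applying both sides to $e_2$ shows that $r^j$ fixes $e_3$, so $r^j\in\{1,r^3\}$. If $r^j=r^3$, then its conjugate $r^i$ is also the involution $r^3$, and $t$ commutes with $r^3$. This is false, since $\gamma_4(x_6)^t=\gamma_5(x_1)$. Hence $r^j=1$, as required.
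\end{proof}

The last proposition is a standard argument, also used in~\cite[Section~6]{Xia}.

\begin{proposition}\label{prop:arcs}
The digraph $\calD$ and its reverse are $n$-arc-transitive, and they are not isomorphic.
\end{proposition}

\begin{proof}
An isomorphism between the two digraphs would be an automorphism of $\Gamma_m$ outside $G$, contrary to Proposition~\ref{prop:aut}.

There are $2^k$ $k$-arcs of $\calD$ starting at $\alpha$, so there is a largest $k$ such that $G$ is transitive on $k$-arcs. Let $P$ be the stabilizer of a $k$-arc $(\beta_0,\dots,\beta_k)$. By the maximality of $k$, the group $P$ fixes each of the two out-neighbors $\beta_{k+1}$ of $\beta_k$. Comparing orders, we see that $P$ is also the stabilizer of $(\beta_1,\dots,\beta_{k+1})$. By induction, $P$ fixes the end of every directed walk from $\beta_k$. Such walks reach all vertices, because $t$ and $u$ generate the finite group $T$. Hence $P=1$ and $2^k=|H|=2^n$. Reading walks backwards gives the same conclusion for the reverse of $\calD$.
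\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $n=m+6$. The graph $\Gamma_m$ is connected and tetravalent by Propositions~\ref{prop:conn} and~\ref{prop:cay}. Propositions~\ref{prop:cay} and~\ref{prop:aut} give~(a) and~(c), and together with Proposition~\ref{prop:radius} they give~(b). The vertex stabilizer is $H$, so~(d) follows from Lemma~\ref{lem:H}. Part~(e) is Proposition~\ref{prop:arcs}.
\end{proof}

\end{document}
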